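# A short proof that an isolated invariant torus of a Reeb flow contains a periodic orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hryniewicz and Le Calvez proved that an isolated invariant torus of a three-dimensional Reeb flow contains a periodic orbit, by reduction to the fixed point index theorem of Le Calvez and Yoccoz. We give a direct proof that uses no index theory. We construct a 1-form near the torus whose integral is constant along a family of arbitrarily long orbit segments. If the torus had no periodic orbit, these integrals would be unbounded.

## 1. Introduction

Let $\lambda$ be a smooth contact form on a 3-manifold $M$. Its Reeb vector field $X$ is defined by $\lambda(X)=1$ and $d\lambda(X,\cdot)=0$. The flow $\phi^t$ of $X$ preserves the volume form $\lambda\wedge d\lambda$. An invariant set is *isolated* if it is the largest invariant subset of one of its neighborhoods.

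**Theorem** (Hryniewicz and Le Calvez [HL, Theorem 1.2]). *Every isolated invariant smoothly embedded torus $\Sigma$ of a smooth Reeb flow on a 3-manifold contains a periodic orbit.*

This is the torus case of their local Weinstein conjecture, which asserts the same for every nonempty compact isolated invariant set.

**Previous work.** The proof in [HL] is the only one I know of. It constructs a return map near an invariant circle, normalizes the area form by Moser's method, and extends the map by a generating function. It then collapses the circle to a fixed point and shows that, if $\Sigma$ has no periodic orbit, this point has index $1$ for every iterate. This contradicts a theorem of Le Calvez and Yoccoz [LY]: if a fixed point of an area- and orientation-preserving surface homeomorphism is an isolated invariant set, then it has nonpositive index for infinitely many iterates.

The main difficulty lies in that index theorem. The shortest proof of the required statement that I know is due to Franks [F], and it uses the Conley index and the Lefschetz formula. See also the appendix of [CGGM] for the case of elliptic fixed points, and [HRS] for a general approach through the Čech cohomology of unstable sets.

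**What is new.** The contribution of this note is a proof of the full theorem that replaces both the chain of reductions and the index theorem. It works directly with the flow, and uses no fixed point index, Conley index, isolating block or prime ends. Apart from compactness and basic differential topology (Stokes' theorem, fibrations over the circle, and intersection numbers of loops on a torus), it needs only the following textbook fact; see [KH, §11.1].

> **Poincaré's rotation number.** Let $G$ be an increasing homeomorphism of $\mathbb R$ with $G(u+1)=G(u)+1$. There is a number $\rho$ such that $|G^k(u)-u-k\rho|\le 1$ for all $u\in\mathbb R$ and $k\ge1$. If $\rho$ is rational, the induced map of $\mathbb R/\mathbb Z$ has a periodic point.

The idea is that the local stable and unstable sets of $\Sigma$ meet a parallel torus in disjoint sets. Some nonzero *integer* cohomology class therefore vanishes near one of these two sets. Stokes' theorem then produces arbitrarily long orbit segments whose displacement, measured by this class, is bounded. This is incompatible with an irrational rotation number.

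**Credit for the ingredients.** The principle that isolation forces rational rotation, except at sinks and sources, is due to Le Calvez and Yoccoz [LY]. Measuring displacement by closed 1-forms goes back to Schwartzman [S]. Lemma 2 is classical, and its proof uses Tischler's approximation argument [T]. Lemma 3 consists of standard compactness arguments for isolated invariant sets, as in [C]. All the lemmas are proved below.

## 2. Two facts about the torus

Call a 1-form on $\Sigma$ *integral* if it is smooth, closed and not exact, and has integer periods.

**Lemma 1.** *Let $K^+$ and $K^-$ be disjoint compact subsets of $\Sigma$. Some integral 1-form vanishes on a neighborhood of $K^+$ or on a neighborhood of $K^-$.*

*Proof.* Write $\Sigma=\mathbb R^2/\mathbb Z^2$ with coordinates $(u,v)$, and choose disjoint open neighborhoods $U^\pm$ of $K^\pm$.

If every loop in $U^+$ is null-homologous in $\Sigma$, then $\beta_0=du$ is exact on $U^+$. Otherwise $U^+$ contains a loop of class $(m,n)\neq(0,0)$. Any loop in $U^-$ is disjoint from this one, so its class $(m',n')$ satisfies $mn'-nm'=0$. Hence $\beta_0=m\,dv-n\,du$ is exact on $U^-$.

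In either case, for one choice of sign, an integral form $\beta_0$ equals $df$ on $U^\pm$. Take $\beta_0-d(\zeta f)$, where $\zeta$ is a smooth function with compact support in $U^\pm$ that equals $1$ near $K^\pm$. ∎

**Lemma 2.** *Suppose that $\Sigma$ contains no periodic orbit, and let $\beta$ be an integral 1-form. After possibly replacing $\beta$ by $-\beta$, there is $T>0$ such that*
$$\int_0^T\beta(X)(\phi^t(x))\,dt>1\qquad\text{for all }x\in\Sigma .$$

*Proof.* Since $X$ is nowhere zero and tangent to $\Sigma$, and $d\lambda(X,\cdot)=0$, the form $\lambda|_\Sigma$ is closed. It is also positive on $X$. Add a small closed form to make its periods rational, and then rescale. We obtain a closed form, still positive on $X$, whose group of periods is $\mathbb Z$.

This form is $dv$ for a fibration $v\colon\Sigma\to\mathbb R/\mathbb Z$. The fibers are connected, because $v$ is onto on fundamental groups. As $\Sigma$ is orientable, this circle bundle is trivial. So there are coordinates $(u,v)\in\mathbb R^2/\mathbb Z^2$ with $dv(X)\ge c>0$.

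In the universal cover, the orbit of $(u,0)$ meets the line $v=k$ at $(G^k(u),k)$, where $G$ is an increasing lift of the return map to the circle $v=0$. The return map has no periodic point, so the rotation number $\rho$ of $G$ is irrational. Return times are at most $1/c$. Hence, along any piece of orbit of duration $t$, the increments of $u$ and $v$ satisfy
$$\Delta u=\rho\,\Delta v+O(1),\qquad \Delta v\ge ct,$$
with a uniform error bound.

Write $\beta=m\,du+n\,dv+df$ with $(m,n)\in\mathbb Z^2\setminus\{0\}$. Its integral over the piece of orbit is $(m\rho+n)\Delta v+O(1)$. Since $m\rho+n\ne0$, the lemma follows. ∎

## 3. Consequences of isolation

Both $M$ and $\Sigma$ are orientable, so $\Sigma$ is two-sided. Choose a collar $N=\Sigma\times[0,1]$ on one side, with coordinates $(x,y)$ and $\Sigma=\{y=0\}$. Take it so thin that every full orbit contained in $N$ lies in $\Sigma$. Sets such as $\{y<\eta\}$ are always subsets of $N$. Since $\Sigma$ is invariant, orbits can enter or leave $N$ only through $\{y=1\}$.

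A *segment* of duration $t$ is a path $r\mapsto\phi^r(p)$, $0\le r\le t$, that is **contained in $N$**. We only follow orbits inside the compact set $N$, so the flow need not be complete. Put
$$W^\pm=\{p\in N:\ \phi^{\pm t}(p)\in N\text{ for all }t\ge0\}.$$
These sets are compact, and $W^+\cap W^-=\Sigma$.

**Lemma 3.**

(a) *For each $\eta>0$ there is $L$ such that every segment lies in $\{y<\eta\}$, except possibly during its first $L$ and last $L$ units of time.*

(b) *There is $h\in(0,\frac12)$ such that every segment with both endpoints in $\{y\le h\}$ lies in $\{y<\frac12\}$.*

(c) *If $Z\subset N$ is compact and disjoint from $W^-$, there is $\delta>0$ such that no segment starting in $\{y\le\delta\}$ meets $Z$.*

(d) *Forward orbits of points of $W^+$ converge to $\Sigma$, and $W^+$ has volume zero.*

*Proof.* (a) The compact sets $\{p:\phi^{[-L,L]}(p)\subset N\}$ decrease to $\Sigma$ as $L\to\infty$. So one of them lies in $\{y<\eta\}$.

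(b) Take $L$ from (a) with $\eta=\frac12$. Choose $h$ so small that orbits starting in $\{y\le h\}$ stay in $\{y<\frac12\}$ for $|t|\le L$.

(c) The compact sets $A_L=\{p:\phi^{[-L,0]}(p)\subset N\}$ decrease to $W^-$, so some $A_L$ misses $Z$. A segment starting in $A_L$ stays in $A_L$, and $\{y\le\delta\}\subset A_L$ for small $\delta$.

(d) Given $\eta>0$, part (a) gives $\phi^t(W^+)\subset\{y<\eta\}$ for all large $t$. The flow preserves volume, and the volume of $\{y<\eta\}$ tends to $0$ with $\eta$. ∎

## 4. Proof of the theorem

Suppose that $\Sigma$ contains no periodic orbit. Fix $h$ as in Lemma 3(b).

**Step 1. A 1-form that is closed near $W^-$.** The compact sets
$$K^\pm=\{x\in\Sigma:(x,h/2)\in W^\pm\}$$
are disjoint. By Lemma 1, some integral form $\beta$ vanishes near one of them. Replacing $\lambda$ by $-\lambda$ reverses time, exchanges $W^+$ and $W^-$, and preserves the defining property of $h$. So we may assume that $\beta$ vanishes near $K^-$. Having fixed the direction of time, choose the sign of $\beta$ and the number $T$ as in Lemma 2.

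The compact set $W^-\cap(\operatorname{supp}\beta\times[0,1])$ misses the level $y=h/2$. It therefore misses a slab $|y-h/2|\le\varepsilon$ with $0<\varepsilon<h/2$. Let $\chi(y)$ be a smooth function equal to $1$ below this slab and to $0$ above it. Pull $\beta$ back to $N$ by the projection, and set
$$\alpha=\chi(y)\,\beta .$$
Then
$$\alpha|_\Sigma=\beta,\qquad \alpha(\partial_y)=0,\qquad \alpha=0\ \text{ on }\{y\ge h\}. \tag{1}$$
The support of $d\alpha=\chi'(y)\,dy\wedge\beta$ is disjoint from $W^-$. By Lemma 3(c), there is $\delta\in(0,h)$ such that
$$d\alpha=0\ \text{ at every point of every segment starting in }\{y\le\delta\}. \tag{2}$$

**Step 2. Long segments have large integral.** By Lemma 2 and continuity, there is $\eta>0$ such that $\alpha$ has integral greater than $1$ over every segment of duration $T$ starting in $\{y<\eta\}$. By Lemma 3(a), any segment can be cut into such pieces, apart from two end pieces of total duration at most $2L+T$. Since $\alpha(X)$ is bounded on $N$, there is a constant $C$ such that
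$$\int_\gamma\alpha\ \ge\ \frac tT-C\qquad\text{for every segment }\gamma\text{ of duration }t. \tag{3}$$

**Step 3. Arbitrarily long segments with the same integral.** By Lemma 3(d), there is a point $(x,b)\notin W^+$ with $0<b\le\delta$. Write $p_s=(x,s)$. The set $W^+$ is closed and contains $p_0$, so there is a largest $a\in[0,b)$ with $p_a\in W^+$.

For $s\in(a,b]$, call $t>0$ an *escape time* of $p_s$ if
$$\phi^{[0,t]}(p_s)\subset\{y<1\}\qquad\text{and}\qquad y(\phi^t(p_s))>\tfrac12 .$$
Escape times exist: the forward orbit of $p_s$ leaves $N$, and we can stop it just before it first reaches $\{y=1\}$. For an escape time $t$, put
$$I(s)=\int_0^t\alpha(X)(\phi^r(p_s))\,dr .$$
This does not depend on the choice of $t$. Indeed, the orbit starts in $\{y\le h\}$, so by Lemma 3(b) it cannot return to $\{y\le h\}$ between two escape times. By (1), $\alpha$ vanishes on that part of the orbit.

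*The function $I$ is constant on $(a,b]$.* By continuity of the flow, an escape time $t$ of $p_{s_0}$ is also an escape time of $p_s$ for all $s$ near $s_0$. For $s_1$ near $s_0$, apply Stokes' theorem to the map
$$(s,r)\longmapsto\phi^r(p_s),\qquad s\text{ between }s_0\text{ and }s_1,\quad 0\le r\le t .$$
By (2), $d\alpha$ vanishes on its image. The side $r=0$ is tangent to $\partial_y$, and the side $r=t$ lies in $\{y>\frac12\}$, so by (1) neither contributes. The other two sides give $I(s_0)=I(s_1)$. Thus $I$ is locally constant, and hence constant.

*Escape times tend to infinity as $s\downarrow a$.* The forward orbit of $p_a$ stays in $N$, starts in $\{y\le h\}$, and converges to $\Sigma$. By Lemma 3(b), it lies entirely in $\{y<\frac12\}$. So, for any $R>0$, the orbit of $p_s$ stays in $\{y<\frac12\}$ up to time $R$ once $s$ is close enough to $a$. Every escape time of such a point exceeds $R$.

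By (3), it follows that $I(s)\to\infty$ as $s\downarrow a$. This contradicts the constancy of $I$, and proves the theorem. ∎

**Remark.** The contact form was used only twice. In Lemma 2 it gave a fibration of $\Sigma$ by circles transverse to the flow. In Step 3, through the invariant volume, it gave points arbitrarily close to $\Sigma$ that are not in $W^+$ (or not in $W^-$, if time was reversed).

The same proof therefore applies to any smooth flow on a 3-manifold with an invariant torus that has such a fibration and a collar $N$ as in Section 3. It shows that either the torus contains a periodic orbit, or one of $W^\pm$ is a neighborhood of it in $N$. In the second case the torus attracts or repels on that side.

## References

[C] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS Regional Conference Series in Mathematics 38, American Mathematical Society, 1978.

[CGGM] E. Cineli, V. L. Ginzburg, B. Z. Gürel and M. Mazzucchelli, *Invariant sets and hyperbolic closed Reeb orbits*, arXiv:2309.04576.

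[F] J. Franks, *The Conley index and non-existence of minimal homeomorphisms*, Illinois J. Math. 43 (1999), 457–464.

[HL] U. L. Hryniewicz and P. Le Calvez, *Local 3D Weinstein conjecture*, SIGMA 22 (2026), 120, arXiv:2611.39584.

[HRS] L. Hernández-Corbato, F. R. Ruiz del Portal and J. J. Sánchez-Gabites, *Infinite series in cohomology: attractors and Conley index*, arXiv:1802.02521.

[KH] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[LY] P. Le Calvez and J.-C. Yoccoz, *Un théorème d'indice pour les homéomorphismes du plan au voisinage d'un point fixe*, Ann. of Math. 146 (1997), 241–293.

[S] S. Schwartzman, *Asymptotic cycles*, Ann. of Math. 66 (1957), 270–284.

[T] D. Tischler, *On fibering certain foliated manifolds over $S^1$*, Topology 9 (1970), 153–154.
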